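\documentclass{amsart}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\usepackage{amssymb,amsmath,amsthm}

\def\R{\mathbb{R}}
\def\C{\mathcal{C}}
\def\eps{\varepsilon}
\DeclareMathOperator{\diver}{div}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[The number of packs]{Predator-prey models with competition: \\ a short proof of the bound on the number of packs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berestycki and Zilio proved that, in their model of territorial predators, a bounded environment sustains only a limited number of strongly competing groups, unless all the groups are close to extinction. We give a short, self-contained proof that needs neither uniform H\"older estimates nor free boundary regularity. The proof is uniform in the number of groups and gives the optimal rate of extinction. We then apply it to the maximization of the total population of predators.
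\end{abstract}

\maketitle

\section{Introduction}

Hostile groups of predators tend to divide their habitat into territories. To describe this phenomenon, Berestycki and Zilio \cite{BZ1} studied a reaction-diffusion system for one density of prey $u$ and $N$ densities of predators $w_1,\dots,w_N$ in a smooth, bounded and connected open set $\Omega\subset\R^n$. Its stationary states solve
\begin{equation}\label{model}
\begin{cases}
-d_i\Delta w_i=\left(-\omega_i+k_iu-\mu_iw_i-\beta\sum_{j\neq i}a_{ij}w_j\right)w_i &\text{in $\Omega$}\\
-D\Delta u=\left(\lambda-\mu u-\sum_{i}k_iw_i\right)u &\text{in $\Omega$}\\
\partial_\nu w_i=\partial_\nu u=0 &\text{on $\partial\Omega$.}
\end{cases}
\end{equation}
Solutions are always understood to be non negative and of class $\C^2(\overline\Omega)$. In this system,
\begin{itemize}
\item $D$ and $d_i$ are diffusivities, $\lambda$ is the growth rate of the prey, $\omega_i$ are death rates, and $\mu$, $\mu_i$ measure crowding;
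\item $k_i$ are the rates of predation, and $\beta a_{ij}$ is the intensity of the conflict between two groups.
\end{itemize}
We fix $\delta\in(0,1)$ and $\bar\gamma>0$, and we assume that
\begin{equation}\label{ass}\tag{A}
\begin{gathered}
\delta\le D,\lambda,\mu,d_i,\omega_i,k_i,a_{ij}\le 1/\delta,\qquad 0\le\mu_i\le1/\delta,\\
a_{ij}=a_{ji},\qquad 0<\frac{\lambda k_i-\mu\omega_i}{d_i\mu}\le\bar\gamma .
\end{gathered}
\end{equation}
The symmetry of $(a_{ij})$ is also a standing hypothesis in the study of strong competition in \cite[Section 4]{BZ1} and in \cite{BZ2}. Our purpose is to prove the following result.

\begin{theorem}\label{thm main}
Let $\bar N$ be the number of Neumann eigenvalues of $-\Delta$ in $\Omega$ that lie in $[0,\bar\gamma]$, counted with multiplicity. For every $\alpha\in(0,1)$ there is $C=C(\Omega,\delta,\bar\gamma,\alpha)$ such that, for any $N\geq1$, any $\beta\ge1$ and any solution of \eqref{model} under \eqref{ass},
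\begin{itemize}
\item either at most $\bar N$ of the $w_i$ are positive, and the remaining ones vanish identically;
\item or
\[
\sum_{i=1}^N\|w_i\|_{\C^{2,\alpha}(\overline\Omega)}+\|u-\lambda/\mu\|_{\C^{2,\alpha}(\overline\Omega)}\le\frac C\beta .
\]
\end{itemize}
\end{theorem}

By Weyl's law, $\bar N=(1+o(1))(2\pi)^{-n}|B_1||\Omega|\,\bar\gamma^{n/2}$ as $\bar\gamma\to+\infty$. For $n=2$ and the smallest admissible $\bar\gamma$, this reads
\[
\bar N=(1+o(1))\,\frac{|\Omega|}{4\pi}\max_i\frac{\lambda k_i-\mu\omega_i}{d_i\mu}.
\]
Theorem \ref{thm main} therefore contains the main theorem of \cite{BZ1}, stated first in its introduction and proved in its Section 6. It also contains the version uniform in $N$ of \cite[Theorem 1.5]{BZ2}. In those statements the $w_i$ tend to zero in $\C^{0,\alpha}$, with no rate. A bound of order $1/\beta$ appears in \cite{BZ3}, for identical groups and $N$ sufficiently large. The constant solutions with identical groups show that this order is optimal.

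The proof in \cite{BZ1,BZ2} rests on two substantial theories. The first gives H\"older bounds independent of $\beta$, by blow-up and Liouville theorems \cite{CTV1,BZ2}. The second describes the free boundary of the segregated limits \cite{CKL,TT}. We use neither. All singular limits are taken weakly in $H^1$, and we never need to know that they are continuous. Two observations make this possible.

First, we estimate $\beta\sum_i w_i$ rather than $\sum_i w_i$. Once this quantity is bounded, the equations have bounded coefficients, and linear theory does the rest. Second, the only property of the free boundary that matters is that it has measure zero. This follows from a domain variation identity, which we obtain from the limit inequalities by one application of the Cauchy--Schwarz inequality, see \eqref{key}.

Several ingredients are borrowed. From \cite{BZ1} we keep the eigenvalue count for disjointly supported densities, the comparison argument of Lemma \ref{lem sub}, and the idea of trapping a renormalized small density in the zero set of the others. Such renormalizations go back to Dancer and Du \cite{DD}, and the normalization by the total density is used in \cite{BZ2,BZ3}. The sources of Section \ref{sec seg} are indicated there.

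The proof of Theorem \ref{thm main} ends with Section \ref{sec max}. As a complement, we revisit the second result announced in \cite{BZ1}, which concerns the total population $P=\int_\Omega\sum_iw_i$.

\begin{theorem}\label{thm opt}
Assume that the groups are identical: $d_i=d$, $\omega_i=\omega$, $k_i=k$, $\mu_i=0$ and $a_{ij}=1$. The supremum of $P$ over all $N\ge1$, all $\beta\ge0$ and all solutions of \eqref{model} is attained by a solution with finitely many groups, possibly with $\beta=+\infty$. Suppose moreover that $\Omega$ is rectangular, or that it has a simple positive Neumann eigenvalue. Then, for $\mu$ small, every maximizer has $\beta>0$ and at least two non zero groups.
\end{theorem}

Solutions with $\beta=+\infty$ are defined in Section \ref{sec opt}. In \cite{BZ1} the last assertion is obtained for identical groups in rectangular domains. The existence assertion is stated there also for non identical groups, and with a Lipschitz continuous maximizer. We do not address these two points.

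\subsection*{Structure of the paper}
Section \ref{sec basic} collects two consequences of the maximum principle. In Section \ref{sec seg} we show that segregated configurations fill the domain. Section \ref{sec max} contains the proof of Theorem \ref{thm main}, and Section \ref{sec opt} that of Theorem \ref{thm opt}.

\section{Elementary properties of the solutions}\label{sec basic}

Integrals are over $\Omega$ unless otherwise indicated. We use the classical estimates for the problem $-\Delta g+g=f$, $\partial_\nu g=0$: for $n<p<\infty$ and $\alpha\in(0,1)$,
\begin{equation}\label{linear}
\|g\|_{\C^1(\overline\Omega)}\le C\|g\|_{W^{2,p}}\le C'\|f\|_{L^p},\qquad \|g\|_{\C^{2,\alpha}(\overline\Omega)}\le C\|f\|_{\C^{0,\alpha}(\overline\Omega)}.
\end{equation}
We also recall that if $g\in\C^2(\overline\Omega)$ and $\partial_\nu g=0$, then $\Delta g\le0$ at any maximum point of $g$ in $\overline\Omega$.

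\begin{lemma}\label{lem basic}
Each component of a solution is either identically zero or positive in $\overline\Omega$, and $u>0$ as soon as some $w_i>0$. Moreover $u\le\lambda/\mu$, and the functions
\[
c_i:=(k_iu-\omega_i-\mu_iw_i)/d_i
\]
satisfy $c_i\le\bar\gamma$ and $|c_i|\le\bar\gamma+\delta^{-2}$.
\end{lemma}
\begin{proof}
The dichotomy follows from the strong maximum principle and Hopf's lemma. Evaluating each equation at a maximum point of its unknown gives $u\le\lambda/\mu$ and, if $w_i>0$,
\[
0\le\mu_i\max w_i\le k_i\max u-\omega_i\le d_i\bar\gamma .
\]
The remaining assertions follow.
\end{proof}

In particular, the next lemma applies to any linear combination of the $w_i$ with non negative coefficients.

\begin{lemma}\label{lem sub}
Let $0\le v\in\C^2(\overline\Omega)$ satisfy $-\Delta v\le\bar\gamma v$ and $\partial_\nu v=0$. Then
\[
\int|\nabla v|^2\le\bar\gamma\int v^2\qquad\text{and}\qquad\|v\|_\infty\le C(\Omega,\bar\gamma)\int v .
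\]
\end{lemma}
\begin{proof}
For the first inequality, multiply by $v$ and integrate. For the second, let $-\Delta g+g=(\bar\gamma+1)v$ with $\partial_\nu g=0$. Then $v\le g$, so \eqref{linear} gives $\|v\|_\infty\le C\|v\|_{L^p}\le C\|v\|_\infty^{1-1/p}\|v\|_{L^1}^{1/p}$.
\end{proof}

\section{Segregated configurations}\label{sec seg}

We call $(v_1,\dots,v_h)\in H^1(\Omega)^h$ \emph{segregated} if $v_i\ge0$ and $v_iv_j=0$ a.e.\ for $i\ne j$. Throughout this section we fix such a vector and arbitrary functions $c_1,\dots,c_h\in L^\infty(\Omega)$. We set
\[
\hat v_i=v_i-\sum_{j\ne i}v_j,\qquad \hat f_i=c_iv_i-\sum_{j\ne i}c_jv_j,
\]
and we assume the inequalities of Conti, Terracini and Verzini \cite{CTV1}:
\begin{equation}\label{classS}
\int\nabla v_i\cdot\nabla\varphi\le\int c_iv_i\varphi,\qquad
\int\nabla\hat v_i\cdot\nabla\varphi\ge\int\hat f_i\varphi
\qquad\text{for all $i$ and all $0\le\varphi\in H^1(\Omega)$.}
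\end{equation}
Let $V=\sum_iv_i$ and $c=\sum_ic_i\chi_{\{v_i>0\}}$. We first show that $V$ satisfies the energy and Pohozaev identities of the equation $-\Delta V=cV$, although in general it does not solve that equation.

\begin{lemma}\label{lem id}
For every Lipschitz function $\eta\ge0$ and every Lipschitz vector field $X$ with compact support in $\Omega$,
\begin{gather}
\int\nabla V\cdot\nabla(\eta V)=\int c\,\eta V^2,\label{outer}\\
\int\left(2\,\nabla V\cdot DX\,\nabla V-|\nabla V|^2\diver X\right)=2\int cV\,X\cdot\nabla V.\label{inner}
\end{gather}
\end{lemma}

The proof goes through a minimality property. For harmonic densities, minimality of the segregated limit is known from \cite{CTV2} (three densities in the plane) and from Wang and Zhang \cite{WZ}. Here we read it directly from \eqref{classS}.

\begin{proof}
The gradient of an $H^1$ function vanishes a.e.\ on its zero set. Hence $|\nabla\hat v_i|=|\nabla V|$ a.e.\ in $\Omega$, while
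\[
\nabla\hat v_i=\nabla v_i=\nabla V\quad\text{and}\quad\hat f_i=c_iv_i=cV\qquad\text{a.e.\ in $\{v_i>0\}$.}
\]
For $\varphi=\eta v_i$, the two inequalities in \eqref{classS} are therefore opposite to each other, so they are equalities. Summing over $i$ gives \eqref{outer}.

Now let $(z_1,\dots,z_h)$ be any segregated vector and $Z=\sum_i z_i$, so that $\sum_i|\nabla z_i|=|\nabla Z|$ a.e. Taking $\varphi=z_i$ in the second inequality of \eqref{classS} and summing, we get
\begin{equation}\label{key}
\sum_i\int\hat f_iz_i\le\int|\nabla V||\nabla Z|\le\frac12\int|\nabla V|^2+\frac12\int|\nabla Z|^2 .
\end{equation}
By \eqref{outer} with $\eta=1$, equality holds for $z=v$. Thus $v$ minimizes
\[
J(z)=\int|\nabla Z|^2-2\sum_i\int\hat f_iz_i
\]
among segregated vectors, the functions $\hat f_i$ being kept fixed.

For $X$ smooth and $|t|$ small, take $z(x)=v(x+tX(x))$. By a change of variables, the derivative of $\int|\nabla Z|^2$ at $t=0$ is the left hand side of \eqref{inner}. The derivative of $z_i$ in $L^2$ is $X\cdot\nabla v_i$, and $\sum_i\hat f_i\,X\cdot\nabla v_i=cV\,X\cdot\nabla V$. This proves \eqref{inner} for smooth $X$. The general case follows by mollifying $X$.
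\end{proof}

\begin{proposition}\label{prp fill}
Either $V=0$ a.e.\ or $V>0$ a.e.\ in $\Omega$.
\end{proposition}

Statements of this kind are part of the regularity theory of \cite{CKL,TT}, which also uses Almgren's frequency function \cite{GL}. We compute the frequency with the weight of Kukavica \cite{Ku} (see also \cite{Zhu,Davey}), and we conclude at a density point in the manner of \cite{dFG}.

\begin{proof}
Let $E$ be the set of points of $\Omega$ at which $\{V=0\}$ has Lebesgue density one. We claim that $V=0$ a.e.\ in every ball $B_R(x_0)\Subset\Omega$ with $x_0\in E$. The claim implies that $E$ is open and closed in $\Omega$. So $E=\Omega$ or $E=\emptyset$, and Lebesgue's density theorem gives the result.

To prove the claim, take $x_0=0$. For $0<r\le R$ let
\[
\rho=(r^2-|x|^2)^+,\qquad H(r)=\int_{B_r}V^2,\qquad G(r)=\int_{B_r}\rho\,|\nabla V|^2,
\]
and write $Q=\frac12c\rho V$ and $Y=2x\cdot\nabla V+Q$. The functions $H$ and $G$ are absolutely continuous, and for a.e.\ $r$
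\begin{equation}\label{three}
rH'-nH=\int_{B_r}V(Y-Q),\qquad G=\int_{B_r}V(Y+Q),\qquad rG'-nG=\int_{B_r}(Y^2-Q^2).
\end{equation}
The first identity is the divergence theorem for $xV^2$. The second is \eqref{outer} with $\eta=\rho$. The third is \eqref{inner} with $X=\rho x$: indeed, in $B_r$ we have $DX=\rho\,\mathrm{Id}-2x\otimes x$ and $\diver X=(n+2)\rho-2r^2$, while $rG'=2r^2\int_{B_r}|\nabla V|^2$.

Suppose that $H(R)>0$, and let $(r_0,R]$ be the interval on which $H>0$. By \eqref{three} and the Cauchy--Schwarz inequality,
\[
\begin{split}
r(G'H-GH')&=H\int_{B_r}(Y^2-Q^2)-\Big(\int_{B_r}VY\Big)^2+\Big(\int_{B_r}VQ\Big)^2\\
&\ge-H\int_{B_r}Q^2\ge-\|c\|_\infty^2r^4H^2 .
\end{split}
\]
Hence $(G/H)'\ge-\|c\|_\infty^2r^3$, and $G/H$ is bounded above on $(r_0,R]$. The first two identities in \eqref{three} then give
\[
rH'=nH+G-\int_{B_r}c\rho V^2\le KH
\]
for some constant $K$. Thus $r^{-K}H(r)$ is non increasing, which forces $r_0=0$. Moreover, for $r\le R/2$,
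\[
3r^2\int_{B_r}|\nabla V|^2\le G(2r)\le CH(2r)\le 2^KC\,H(r).
\]
Fix $q>2$ such that $H^1(B_1)\subset L^q(B_1)$. The inequalities of H\"older and Sobolev in $B_r$ now yield
\[
0<H(r)\le|\{V>0\}\cap B_r|^{1-2/q}\,\|V\|_{L^q(B_r)}^2\le C\left(\frac{|\{V>0\}\cap B_r|}{|B_r|}\right)^{1-2/q}H(r),
\]
with $C$ independent of $r$. As $r\to0$, this contradicts $0\in E$.
\end{proof}

\section{The number of coexisting densities}\label{sec max}

The following estimate is the core of Theorem \ref{thm main}.

\begin{proposition}\label{prp bound}
There is $C=C(\Omega,\delta,\bar\gamma)$ such that $\beta\sum_iw_i\le C$ for every $\beta\geq0$ and every solution of \eqref{model} with more than $\bar N$ positive densities of predators.
\end{proposition}

\begin{proof}
Let $M=\|\sum_id_iw_i\|_\infty$, and suppose that $\beta M\to+\infty$ along a sequence of such solutions. The coefficients and $N$ may vary along the sequence, whose index we omit. The functions $v_i=d_iw_i/M$ solve
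\begin{equation}\label{scaled}
-\Delta v_i=c_iv_i-\sum_{j\ne i}b_{ij}v_iv_j,\qquad b_{ij}=b_{ji}=\frac{\beta Ma_{ij}}{d_id_j}\ge\delta^3\beta M,
\end{equation}
with $c_i$ as in Lemma \ref{lem basic}. Their sum $S$ satisfies $\|S\|_\infty=1$. Integrating \eqref{scaled}, we obtain
\begin{equation}\label{overlap}
\int v_i(S-v_i)\le\eps\int v_i\quad\text{for all $i$},\qquad\text{where }\eps=\frac{\bar\gamma}{\delta^3\beta M}\to0 .
\end{equation}

Order the densities so that $\|v_1\|_\infty\ge\|v_2\|_\infty\ge\cdots$. Let $h=\bar N+1$, so that $v_h>0$, and set $\phi=v_h/\|v_h\|_\infty$. By Lemma \ref{lem sub}, along a subsequence, $v_1,\dots,v_h,S,\phi$ converge weakly in $H^1$ and strongly in $L^2$ to functions $\bar v_1,\dots,\bar v_h,\bar S,\bar\phi$ such that
\[
\int|\nabla\bar v_i|^2\le\bar\gamma\int\bar v_i^2,\qquad\int\bar S>0,\qquad\int\bar\phi>0 .
\]
By \eqref{overlap}, the vector $(\bar v_1,\dots,\bar v_h)$ is segregated. We may also assume that $c_i\to\bar c_i$ weakly-$*$ in $L^\infty$ for $i\le h$.

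\smallskip
\noindent\textbf{Step 1)} \emph{We have $\|v_h\|_\infty\to0$.} The $\bar v_i$ are mutually orthogonal in $L^2$, and so are their gradients. If none of them were zero, they would span a space of dimension $\bar N+1$ on which the Rayleigh quotient is at most $\bar\gamma$. By the min-max principle, this contradicts the definition of $\bar N$. So $\bar v_i=0$ for some $i\le h$, and $\|v_h\|_\infty\le\|v_i\|_\infty\le C\int v_i\to0$.

\smallskip
\noindent\textbf{Step 2)} \emph{The tail $T=\sum_{i\ge h}v_i$ tends to zero in $L^2$.} For $i\ge h$ we have $T\le\|v_h\|_\infty+(S-v_i)$. Multiplying by $v_i$, summing over $i\geq h$ and using \eqref{overlap}, we find
\[
\int T^2\le(\|v_h\|_\infty+\eps)\int T\to0 .
\]
In particular $\bar S=\bar v_1+\dots+\bar v_{h-1}$.

\smallskip
\noindent\textbf{Step 3)} \emph{We have $\bar S>0$ a.e.} By \eqref{scaled}, $-\Delta v_i\le c_iv_i$ and
\[
-\Delta(2v_i-S)=c_iv_i-\sum_{j\ne i}c_jv_j+\sum_{\substack{j,l\ne i\\ j\ne l}}b_{jl}v_jv_l\ \ge\ c_iv_i-\sum_{j\ne i}c_jv_j,
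\]
because the interaction terms containing $v_i$ cancel by symmetry. For $i<h$, we test both inequalities with $0\le\varphi\in H^1(\Omega)$ and pass to the limit. We have $c_jv_j\rightharpoonup\bar c_j\bar v_j$ in $L^2$ for $j<h$, and $|\sum_{j\ge h}c_jv_j|\le CT\to0$ in $L^2$. Hence $(\bar v_1,\dots,\bar v_{h-1})$ satisfies \eqref{classS} with the coefficients $\bar c_i$. Since $\int\bar S>0$, Proposition \ref{prp fill} gives $\bar S>0$ a.e.

\smallskip
Finally, \eqref{overlap} with $i=h$ reads $\int\phi\,(S-v_h)\le\eps\int\phi$. In the limit, $\int\bar\phi\,\bar S=0$. This is impossible, because $\bar S>0$ a.e., $\bar\phi\geq0$ and $\int\bar\phi>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Suppose that more than $\bar N$ of the $w_i$ are positive, so that $\sum_iw_i\le C/\beta$. Then $-\Delta w_i=q_iw_i$, where the functions
\[
q_i=c_i-\frac{\beta}{d_i}\sum_{j\ne i}a_{ij}w_j
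\]
are uniformly bounded. By \eqref{linear} and Lemma \ref{lem sub},
\[
\sum_i\|w_i\|_{\C^1}\le C\sum_i\|w_i\|_\infty\le C\int\sum_iw_i\le\frac C\beta .
\]
At a minimum point of $u>0$ we have $\lambda-\mu u\le\sum_ik_iw_i$. Therefore $0\le\lambda/\mu-u\le C/\beta$ in $\Omega$. It follows that $|\Delta u|\le C/\beta$, and then that $\|u-\lambda/\mu\|_{\C^1}\le C/\beta$.

Since $\beta\ge1$, these bounds give $\|q_i\|_{\C^1}\le C$. Returning to the equations, we get
\[
\sum_i\|\Delta w_i\|_{\C^1}+\|\Delta u\|_{\C^1}\le \frac C\beta .
\]
The Schauder estimate in \eqref{linear} concludes the proof.
\end{proof}

\section{The optimal number of packs}\label{sec opt}

We now prove Theorem \ref{thm opt}, so the groups are identical. A \emph{solution with $\beta=+\infty$} is a bounded non negative vector $(w_1,\dots,w_N,u)$ such that $u$ solves its equation weakly, and $(w_1,\dots,w_N)$ is segregated and satisfies \eqref{classS} with $c_i=(ku-\omega)/d$. Rectangular domains are allowed, since the linear estimates and maximum principles that we use extend to them by even reflection.

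We write $W=\sum_iw_i$, and we let
\[
P_1=\frac{\lambda k-\mu\omega}{k^2}|\Omega|
\]
be the population of the positive constant solution with one group. The first lemma goes back to Mimura \cite{Mimura}. We recall the proof given in \cite{BZ3}.

\begin{lemma}\label{lem one}
Let $\sigma\ge0$, and let $W,u\ge0$ solve
\[
-d\Delta W=(ku-\omega-\sigma W)W,\qquad -D\Delta u=(\lambda-\mu u-kW)u
\]
with Neumann conditions. Then $\int W\le P_1$.
\end{lemma}
\begin{proof}
We may assume $W,u>0$. Let $(W_*,u_*)$ be the positive constant solution, for which $W_*=(\lambda k-\mu\omega)/(k^2+\mu\sigma)$. Testing the equations with $1-W_*/W$ and $1-u_*/u$ and adding, we get
\[
\int\left(dW_*|\nabla\log W|^2+Du_*|\nabla\log u|^2+\sigma(W-W_*)^2+\mu(u-u_*)^2\right)=0 .
\]
Thus $u=u_*$, and then $W=W_*$.
\end{proof}

The next lemma replaces the global bifurcation and blow-up arguments of \cite{BZ1} by the implicit function theorem, applied in the manner of Crandall and Rabinowitz \cite{CR}. The final integral identity is taken from \cite[Section 7]{BZ1}.

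\begin{lemma}\label{lem two}
If $\Omega$ is rectangular or has a simple positive Neumann eigenvalue, then for all small $\mu>0$ there is a solution with $N=2$ and $P>\lambda|\Omega|/k>P_1$.
\end{lemma}
\begin{proof}
The rectangular case reduces to that of an interval, by considering functions of one variable. So let $\kappa>0$ be a simple eigenvalue, with $L^2$-normalized eigenfunction $\psi_0$. The functions $w_{1,2}=(W\pm s\psi)/2$ and $u$ solve \eqref{model} provided that
\[
\begin{cases}
-d\Delta\psi=(ku-\omega)\psi,\qquad\int\psi^2=1\\
-d\Delta W=(ku-\omega)W-\frac\beta2(W^2-s^2\psi^2)\\
-D\Delta u=(\lambda-\mu u-kW)u .
\end{cases}
\]
The unknowns are $\beta\in\R$ and $\psi,W,u\in\C^{2,\alpha}(\overline\Omega)$ with Neumann conditions. For $(s,\mu)=(0,0)$ we have the solution $\psi_0$, $W_0=\lambda/k$, $u_0=(\omega+d\kappa)/k$, $\beta_0=2d\kappa/W_0$. The linearization at this point is Fredholm of index zero, and its kernel is given by
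\[
\begin{cases}
-d\Delta\dot\psi-d\kappa\dot\psi=k\psi_0\dot u,\qquad\int\psi_0\dot\psi=0\\
-d\Delta\dot W+d\kappa\dot W-kW_0\dot u=-\frac12W_0^2\dot\beta\\
-D\Delta\dot u+ku_0\dot W=0 .
\end{cases}
\]
On a Neumann mode with eigenvalue $\tau>0$, the last two equations have determinant $dD\tau(\tau+\kappa)+k^2u_0W_0>0$. So $\dot W$ and $\dot u$ are constant, and the third equation gives $\dot W=0$. Testing the first equation with $\psi_0$ gives $\dot u=0$. Then $\dot\beta=0$, and $\dot\psi=0$ because $\kappa$ is simple.

We thus obtain solutions depending continuously on $(s,\mu)$ near $(0,0)$. For them $w_1,w_2,u,\beta$ are positive and $\psi$ changes sign. Fix a small $s\ne0$ and take first $\mu=0$. If $u$ were constant, so would be $W$, and then $\psi^2$, which is impossible. Dividing the equation of $u$ by $u$ and integrating, we therefore find
\[
k\int W=\lambda|\Omega|+D\int|\nabla\log u|^2>\lambda|\Omega| .
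\]
By continuity, $k\int W>\lambda|\Omega|$ also for small $\mu>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm opt}]
Adding and integrating the equations gives $\omega\int W\le\int(\lambda-\mu u)u\le\lambda^2|\Omega|/(4\mu)$. By Lemma \ref{lem sub}, $W$ is bounded independently of $N$ and $\beta$, and so $u$ is bounded in $W^{2,p}$. Take a maximizing sequence and discard its zero components. Up to a subsequence, $u$ converges in $\C^1(\overline\Omega)$, $\beta\to\sigma\in[0,+\infty]$, and one of the following cases occurs.

\smallskip
\noindent\textbf{1)} \emph{$N$ is constant.} If $\sigma<+\infty$, then by \eqref{linear} a subsequence converges to a solution, which is a maximizer. If $\sigma=+\infty$, we use \eqref{scaled} and \eqref{overlap} with $M$ replaced by $1$. A weak $H^1$ limit of $(w_1,\dots,w_N)$ is segregated by \eqref{overlap}, and it satisfies \eqref{classS} by the computation of Step 3). We obtain a maximizer with $\beta=+\infty$.

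\smallskip
\noindent\textbf{2)} \emph{$N\to+\infty$.} Since $\sup P\ge P_1>0$, Proposition \ref{prp bound} gives $\sigma<+\infty$. Hence $|\Delta w_i|\le Cw_i$. For positive functions satisfying this inequality and the Neumann condition, Harnack's inequality \cite[Lemma 4.3]{LNT} states that $\max w_i\le C'\min w_i$, with $C'=C'(\Omega,C)$.

As in \cite{BZ1,BZ3}, Green's formula gives $\beta\int w_iw_j(w_i-w_j)=0$. If $\beta>0$, any two densities thus agree at some point, and Harnack's inequality yields $w_i\le C/N$ for all $i$. In all cases, the last term of
\[
-d\Delta W=(ku-\omega-\beta W)W+\beta\sum_iw_i^2
\]
tends to zero uniformly. A subsequence of $(W,u)$ then converges to a solution of the system in Lemma \ref{lem one}. Hence $\sup P=P_1$, and this value is attained with one group.

\smallskip
Finally, if a solution has $\beta=0$ or at most one non zero group, then Lemma \ref{lem one} with $\sigma=0$ gives $P\le P_1$. Under the assumptions of Lemma \ref{lem two}, such a solution is not a maximizer for $\mu$ small.
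\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ1}
H.~Berestycki and A.~Zilio.
\newblock Predators-prey models with competition, Part I: existence, bifurcation and qualitative properties.
\newblock arXiv:1712.01891.

\bibitem{BZ2}
H.~Berestycki and A.~Zilio.
\newblock Predator-prey models with competition, Part II: uniform regularity estimates.
\newblock arXiv:1903.11556.

\bibitem{BZ3}
H.~Berestycki and A.~Zilio.
\newblock Predator-prey models with competition, Part III: classification of stationary solutions.
\newblock arXiv:1901.02820.

\bibitem{CKL}
L.~A. Caffarelli, A.~L. Karakhanyan, and F.-H. Lin.
\newblock The geometry of solutions to a segregation problem for nondivergence systems.
\newblock {\em J. Fixed Point Theory Appl.}, 5:319--351, 2009.

\bibitem{CTV1}
M.~Conti, S.~Terracini, and G.~Verzini.
\newblock Asymptotic estimates for the spatial segregation of competitive systems.
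\newblock {\em Adv. Math.}, 195:524--560, 2005.

\bibitem{CTV2}
M.~Conti, S.~Terracini, and G.~Verzini.
\newblock Uniqueness and least energy property for solutions to strongly competing systems.
\newblock {\em Interfaces Free Bound.}, 8:437--446, 2006.

\bibitem{CR}
M.~G. Crandall and P.~H. Rabinowitz.
\newblock Bifurcation from simple eigenvalues.
\newblock {\em J. Functional Analysis}, 8:321--340, 1971.

\bibitem{DD}
E.~N. Dancer and Y.~Du.
\newblock Competing species equations with diffusion, large interactions, and jumping nonlinearities.
\newblock {\em J. Differential Equations}, 114:434--475, 1994.

\bibitem{Davey}
B.~Davey.
\newblock A frequency function approach to quantitative unique continuation for elliptic equations.
\newblock arXiv:2506.19130.

\bibitem{dFG}
D.~G. de~Figueiredo and J.-P. Gossez.
\newblock Strict monotonicity of eigenvalues and unique continuation.
\newblock {\em Comm. Partial Differential Equations}, 17:339--346, 1992.

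\bibitem{GL}
N.~Garofalo and F.-H. Lin.
\newblock Monotonicity properties of variational integrals, $A_p$ weights and unique continuation.
\newblock {\em Indiana Univ. Math. J.}, 35:245--268, 1986.

\bibitem{Ku}
I.~Kukavica.
\newblock Quantitative uniqueness and vortex degree estimates for solutions of the Ginzburg--Landau equation.
\newblock {\em Electron. J. Differential Equations}, No.~61, 2000.

\bibitem{LNT}
C.-S. Lin, W.-M. Ni, and I.~Takagi.
\newblock Large amplitude stationary solutions to a chemotaxis system.
\newblock {\em J. Differential Equations}, 72:1--27, 1988.

\bibitem{Mimura}
M.~Mimura.
\newblock Asymptotic behaviors of a parabolic system related to a planktonic prey and predator model.
\newblock {\em SIAM J. Appl. Math.}, 37:499--512, 1979.

\bibitem{TT}
H.~Tavares and S.~Terracini.
\newblock Regularity of the nodal set of segregated critical configurations under a weak reflection law.
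\newblock {\em Calc. Var. Partial Differential Equations}, 45:273--317, 2012.

\bibitem{WZ}
K.~Wang and Z.~Zhang.
\newblock Some new results in competing systems with many species.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 27:739--761, 2010.

\bibitem{Zhu}
J.~Zhu.
\newblock Quantitative uniqueness of elliptic equations.
\newblock {\em Amer. J. Math.}, 138:733--762, 2016.

\end{thebibliography}

\end{document}
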